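\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Charged black holes of pure $F(R)$ gravity:\\
classification and non-Einstein horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all vacuum solutions of $F(R)$ gravity of the form $-g(r)dt^2+dr^2/g(r)+r^2\gamma$, for arbitrary $F$, arbitrary horizon metric $\gamma$ and every $d\ge4$. The charge term $q/r^{d-2}$ occurs in exactly two situations. Either $F$ and $F_R$ vanish on the solution, or $F\propto\sqrt{|R-R_0|}$ and the horizon is quasi-Einstein. The key step is a Birkhoff-type theorem that assumes neither staticity nor constant Ricci scalar: a warped solution with non-Einstein horizon and $F_R\not\equiv0$ forces both the square-root Lagrangian and the charged metric function. We show that closed horizons of this kind exist if and only if $d\geq5$. They give (a)dS black holes with non-constant Ricci scalar and positive Wald entropy. In $d=4$ we give non-compact examples with real charge, $F_R>0$ and $F_{RR}>0$.
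\end{abstract}

\maketitle

\section{Introduction}

The observed acceleration of the Universe \cite{SN} has encouraged the study of alternatives to the Einstein--Hilbert action. In $F(R)$ gravity \cite{Reviews} the Lagrangian is a function of the Ricci scalar, and $F_R=dF/dR$ acts as an inverse gravitational coupling. One usually asks for $F_R>0$, which excludes a ghost graviton, and $F_{RR}\geq0$, which excludes the Dolgov--Kawasaki instability \cite{DK}.

Pure $F(R)$ gravity can imitate electric charge \cite{Hendi}. Hendi, Eslam Panah and Mousavi \cite{HEM} showed that several tuned models admit the metric function
\begin{equation}
g(r)=k-\lambda r^2-\frac{M}{r^{d-3}}+\frac{q}{r^{d-2}},\qquad q=Q^2,
\label{charged}
\end{equation}
with constant Ricci scalar $R_0$ and a horizon of constant curvature. They left open the extension to non-constant Ricci scalar and nontrivial horizons. It is now understood that their tuning amounts to $F(R_0)=F_R(R_0)=0$, in which case every metric with $R=R_0$ is a solution \cite{CRS,HO,CDD}. We call such solutions \emph{degenerate}. They have zero Wald entropy and other pathologies \cite{CDD}.

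Spherical solutions with non-constant $R$ were obtained in Refs.~\cite{MV,CB,SZ,AHM}. Among them is one with $F_R\propto r$ and a term $r^{-(d-2)}$, which belongs to a square-root Lagrangian \cite{CB,SZ}. Hervik and Ortaggio \cite{HO} showed that isotropy-irreducible horizons can be used in any metric theory, and raised the problem of characterizing all permitted horizons. In their treatment of $F(R)$ gravity the horizon is Einstein and $R$ is constant. In all of these works $F_R$ is constant along the horizon.

Here we remove these restrictions. Theorem 1 determines all warped solutions with a non-Einstein horizon, for every $F$. Theorem 2 lists all solutions with one metric function, and decides exactly when (\ref{charged}) is one of them. Theorem 3 shows that non-degenerate black holes with closed non-Einstein horizons exist precisely for $d\ge5$. We have not found these results in the literature. The horizons are constructed by adapting the methods of B\"ohm \cite{Bohm} and of L\"u, Page and Pope \cite{LPP}.

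\section{Field equations and warped metric ansatz}

Throughout, $F$ is smooth on an open interval and vanishes on no subinterval. Metrics are smooth and manifolds are connected. With $\phi=F_R(R)$, the vacuum equations of the action $\int d^dx\sqrt{-g}\,F(R)$ are
\begin{equation}
\phi R_{\mu\nu}-\nabla_\mu\nabla_\nu\phi=\sigma g_{\mu\nu},\qquad \sigma=\tfrac12F-\Box\phi .
\label{FE}
\end{equation}
If $\phi\equiv0$, then $F(R)\equiv0$, so $R$ is constant and the solution is degenerate.

We consider a warped product on $\mathcal B\times\Sigma$,
\begin{equation}
ds^2=h_{ab}(x)dx^adx^b+r(x)^2\gamma_{ij}(y)dy^idy^j,\qquad r>0,\quad n=\dim\Sigma\ge2 .
\label{warp}
\end{equation}
The metric $\gamma$ is Riemannian. The base $\mathcal B$ has any dimension $d-n\geq1$; for black holes $n=d-2$. Let $D$ and $\mathcal R_{ab}$ be the connection and Ricci tensor of $h$, and let hats refer to $\gamma$. Then $R_{ai}=0$ and
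\begin{align}
R_{ab}&=\mathcal R_{ab}-\frac nrD_aD_br, &
R_{ij}&=\hat R_{ij}-\left[rD^2r+(n-1)|Dr|^2\right]\gamma_{ij},\label{Ric}\\
\nabla_a\nabla_i\phi&=r\,\partial_a(\partial_i\phi/r), &
\nabla_i\nabla_j\phi&=\hat\nabla_i\hat\nabla_j\phi+r\,Dr\!\cdot\! D\phi\,\gamma_{ij},\label{Hess}
\end{align}
while $\nabla_a\nabla_b\phi=D_aD_b\phi$. In particular, $R-\hat R/r^2$ depends only on $x$. We call $\gamma$ Einstein if $\hat R_{ij}$ is a \emph{constant} multiple of $\gamma_{ij}$, also when $n=2$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let (\ref{warp}) be a non-degenerate vacuum solution with $\gamma$ not Einstein. If $n=2$, assume that $r$ is not constant. Then there are constants $k$, $\lambda$ and $\eta\ne0$, and a nowhere vanishing non-constant function $\psi$ on $\Sigma$, with the following properties.}

\emph{(a) With $R_0=d(d-1)\lambda$, on the solution}
\begin{equation}
F_R=r\psi,\qquad R=R_0+\frac{\eta}{r^2\psi^2},\qquad F=\frac{2\eta}{r\psi}=\pm2\sqrt{\eta(R-R_0)} .
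\label{model}
\end{equation}

\emph{(b) The metric $\gamma$ satisfies}
\begin{equation}
\psi\hat R_{ij}-\hat\nabla_i\hat\nabla_j\psi=nk\,\psi\gamma_{ij},\qquad \psi\hat\Delta\psi+nk\,\psi^2=\eta .
\label{QE}
\end{equation}

\emph{(c) The $(d+1)$-dimensional metric $\bar g=h+r^2d\Omega_k^2$, where $d\Omega_k^2$ has dimension $n+1$ and constant curvature $k$, has Ricci tensor $d\lambda\,\bar g$.}

\emph{Conversely, any data obeying (b) and (c) with $\eta\neq0$ give a solution of the model (\ref{model}). In the converse $\psi$ may be constant.}
\medskip

\noindent\emph{Proof.} The mixed components of (\ref{FE}) give $\partial_a(\partial_i\phi/r)=0$, and hence
\begin{equation}
\phi=r\psi(y)+\chi(x).
\end{equation}
This splitting is standard for Hessian equations on warped products; see, e.g., Ref.~\cite{GT}. The base components become
\begin{equation}
r\psi\Big(\mathcal R_{ab}-\frac{n+1}{r}D_aD_br\Big)+\chi R_{ab}-D_aD_b\chi=\sigma h_{ab}.
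\label{base}
\end{equation}
Their trace shows that $\sigma=r\psi\,\sigma_1(x)+\sigma_0(x)$. The components along $\Sigma$, divided by $r$, then read
\begin{equation}
\Big(\psi+\frac\chi r\Big)\hat R_{ij}-\hat\nabla_i\hat\nabla_j\psi=\left[a(x)\psi+b(x)\right]\gamma_{ij},\qquad
a=\sigma_1r^2+rD^2r+n|Dr|^2 .
\label{fibre}
\end{equation}
Here $\sigma_0$ and $b$ both vanish if $\chi\equiv0$.

If $\psi$ were constant, (\ref{fibre}) at a point with $\phi\neq0$ would make $\gamma$ Einstein. So $\psi$ is not constant.

We claim that $\chi/r$ is constant. If not, subtract (\ref{fibre}) at two points of $\mathcal B$ where it takes different values. This gives $\hat R_{ij}=(a_1\psi+b_1)\gamma_{ij}$ with constants $a_1,b_1$. Since $\gamma$ is not Einstein, $a_1\neq0$, and Schur's lemma forces $n=2$. The identity $\partial_i\phi=F_{RR}\partial_iR$ now gives
\[
F_{RR}(R)=\frac{r^3}{2a_1}\qquad\text{on }\mathcal B\times\{d\psi\neq0\}.
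\]
On this set $R$ has nonzero gradient along $\Sigma$, while the right side is independent of $y$. So $F_{RRR}(R)=0$ there, and the left side is locally constant. Then $r$ is constant, contrary to the hypothesis. This proves the claim.

Absorbing the constant $\chi/r$ into $\psi$, we may set $\chi=0$. The left side of (\ref{fibre}) is now independent of $x$, so $a$ is a constant, which we call $nk$. This is the first equation of (\ref{QE}). Moreover,
\begin{equation}
\mathcal R_{ab}-\frac{n+1}{r}D_aD_br=\sigma_1h_{ab},\qquad nk-rD^2r-n|Dr|^2=\sigma_1r^2 .
\label{lift}
\end{equation}
By (\ref{Ric}) with $n$ replaced by $n+1$, these equations say that $\bar g$ has Ricci tensor $\sigma_1\bar g$. Schur's lemma makes $\sigma_1$ a constant, which we call $d\lambda$. This proves (c).

The trace and the divergence of the first equation of (\ref{QE}) are
\[
\hat\Delta\psi=(\hat R-n^2k)\psi,\qquad \psi\,\partial_i\hat R=2\partial_i(\hat\Delta\psi+nk\psi).
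\]
Together they show that
\begin{equation}
\eta:=\psi\hat\Delta\psi+nk\psi^2=\psi^2\big[\hat R-n(n-1)k\big]
\label{eta}
\end{equation}
is constant, as in Ref.~\cite{KK}. This proves (b).

Since $\sigma=d\lambda\phi$, the trace of (\ref{FE}) gives $\Box\phi=(R-d^2\lambda)\phi$. Therefore
\[
F=2(\sigma+\Box\phi)=2\phi(R-R_0).
\]
Also $r\Box\phi=\psi(rD^2r+n|Dr|^2)+\hat\Delta\psi$, so the second equation of (\ref{lift}) gives
\[
\phi^2(R-R_0)=\phi\Box\phi+d\lambda\phi^2=\eta .
\]
If $\eta=0$, then $\phi$ takes only the values $0$ and $F_R(R_0)$. It is then constant, which is impossible. So $\eta\ne0$, the function $\psi$ has no zeros, and (a) follows.

For the converse, (b) and (c) give $\phi R_{\mu\nu}-\nabla_\mu\nabla_\nu\phi=d\lambda\phi g_{\mu\nu}$ for $\phi=r\psi$. The computation above gives $\phi^2(R-R_0)=\eta$. The branch of the square root with $F=2\eta/\phi$ then has $F_R=\phi$ and $F/2-\Box\phi=d\lambda\phi$, which is (\ref{FE}). $\square$

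\medskip
Now let $\mathcal B$ be a Lorentzian surface and let $r$ be non-constant. By (\ref{lift}), $D_aD_br\propto h_{ab}$, so $\epsilon^{ab}D_br$ is a Killing vector. Away from its isolated zeros we can write $h=-g(r)dv^2+2\,dv\,dr$ locally. The second equation of (\ref{lift}) becomes $rg'+ng=nk-d\lambda r^2$, whose solution is
\begin{equation}
g(r)=k-\lambda r^2+\frac{q}{r^{d-2}} .
\label{gsqrt}
\end{equation}
This also solves the first equation of (\ref{lift}). Birkhoff's theorem, which fails in $F(R)$ gravity for round horizons, therefore holds for non-Einstein ones. A non-degenerate solution is static wherever $g>0$, and its metric function is (\ref{charged}) with $M=0$.

\section{Black hole solutions for arbitrary $F(R)$}

From now on $n=d-2\ge2$ and
\begin{equation}
ds^2=-g(r)dt^2+\frac{dr^2}{g(r)}+r^2\gamma ,\qquad R=\frac{\hat R}{r^2}-\frac{(r^ng)''}{r^n}.
\label{static}
\end{equation}
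At zeros of $g$ we use the coordinate $v$ in place of $t$.

Theorem 1 covers non-Einstein horizons, so suppose that $\hat R_{ij}=(n-1)\kappa\gamma_{ij}$. Then $R$ and $\phi$ depend only on $r$. The base components of (\ref{FE}) give $\phi''=0$ and $2\sigma=-\phi(g''+ng'/r)-\phi'g'$. Writing $\phi=\alpha r+\beta$, the remaining components are
\[
\phi\left[r^2g''+(n-2)rg'-2(n-1)(g-\kappa)\right]+\alpha r(rg'-2g)=0 .
\]
After multiplication by $r^{n-2}$ this integrates to
\begin{equation}
\phi\,r^{n+2}\Big(\frac g{r^2}\Big)'=C-2\kappa\Big(\frac{n-1}{n}\alpha r^n+\beta r^{n-1}\Big).
\label{first}
\end{equation}
For round horizons this reduction is known \cite{MV,CB,SZ}. Combining it with Theorem 1, we obtain four cases.

\subsubsection{Case (I): Solutions with constant $F_R\neq0$}

Here $\alpha=0$ and $\beta\neq0$. Equation (\ref{first}) gives the Schwarzschild--(a)dS function $g=\kappa-\lambda r^2-M/r^{d-3}$. It is a solution exactly when $dF(R_0)=2R_0F_R(R_0)$, where $R_0=d(d-1)\lambda$.

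\subsubsection{Case (II): Solutions with $F=F_R=0$}

The only condition is $R=R_0$. By (\ref{static}), $\hat R$ must be a constant $n(n-1)k$, and $g$ is (\ref{charged}) with arbitrary $M$ and $q$. The horizon is otherwise unrestricted. The charged solutions of Ref.~\cite{HEM} belong here.

\subsubsection{Case (III): Solutions for the $F(R)=\pm2\sqrt{\eta(R-R_0)}$ model}

Here $g$ is (\ref{gsqrt}) with arbitrary $q$, and $(\gamma,\psi)$ is any solution of (\ref{QE}) with $\eta\ne0$. This case contains all non-degenerate solutions with non-Einstein horizon.

It also contains the Einstein horizons with $\beta=0$ and $\alpha\ne0$. For these, (\ref{first}) gives (\ref{gsqrt}) with $k=(n-1)\kappa/n$, and $\psi=\alpha$, $\eta=nk\alpha^2$. The value $\kappa=0$ is excluded, since $R$ would be constant while $\phi$ is not. The spherical members are those of Refs.~\cite{CB,SZ}.

By (\ref{model}), $R$ diverges at $r=0$, and
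\begin{equation}
F_{RR}=-\frac{(r\psi)^3}{2\eta}.
\label{FRR}
\end{equation}
Taking $\psi>0$, we have $F_R>0$, and the Dolgov--Kawasaki condition holds if and only if $\eta<0$.

\subsubsection{Case (IV): Solutions with $F_R=\alpha r+\beta$ and $\alpha\beta\ne0$}

The horizon is Einstein and $g$ follows from (\ref{first}) by a quadrature. Wherever $R'\neq0$, the contracted Bianchi identity shows that $F=2(\sigma+\Box\phi)$, viewed as a function of $R$, defines a model with this solution \cite{CB,SZ}. We now show that the constants in $g$ are all fixed by $F$.

Differentiating (\ref{static}) gives $R'=-2n(n-1)\kappa r^{-3}-r^{-n-1}[r^{n+3}(g/r^2)']''$. Inserting (\ref{first}), we find
\begin{equation}
\frac{dR}{d\phi}=\frac{1}{(\phi-\beta)^{n+1}}\frac{d^2}{d\phi^2}
\left[\frac{\alpha^{n+1}\beta C-\frac2n\kappa\alpha^2(\phi-\beta)^{n+1}}{\phi}\right].
\label{rational}
\end{equation}
Since $F_{RR}R'=\alpha\neq0$, the range of $R$ is an open interval on which $F_{RR}\ne0$. The left side of (\ref{rational}) is thus a nonzero function of $\phi$ determined by $F$.

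The right side is rational, and its only nonzero pole is at $\phi=\beta$. There the term containing $C$ has a pole of order $n+1\geq3$, and the term containing $\kappa$ has a pole of order two. Hence $F$, on any subinterval of the range of $R$, determines $\beta$, $\alpha^{n+1}C$ and $\kappa\alpha^2$.

The rescaling $(t,r,\gamma)\to(t/c,\,cr,\,\gamma/c^2)$ sets $|\alpha|=1$, and the sign of $\alpha$ is that of $\phi-\beta$. The last integration constant multiplies $r^2$ in $g$. It shifts $R$ at given $\phi$, so it is fixed as well. Two solutions of this case whose ranges of $R$ overlap therefore have the same metric function, up to the rescaling.

Finally, (\ref{charged}) with $q\ne0$ cannot occur when $\beta\neq0$. The left side of (\ref{first}) would contain the term $-(n+2)q\beta/r$, whereas the right side is a polynomial. We have proved the following.

\medskip\noindent\textbf{Theorem 2.} \emph{For every $F$ and every $d\ge4$, each vacuum solution of the form (\ref{static}) belongs to exactly one of Cases (I)--(IV). For a given $F$, the metric functions of Case (IV) have no continuous parameter. The function (\ref{charged}) with $q\neq0$ gives a solution if and only if one of the following holds, with $R_0=d(d-1)\lambda$:}

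\emph{(i) $F(R_0)=F_R(R_0)=0$ and $\hat R=n(n-1)k$;}

\emph{(ii) $M=0$, $F=\pm2\sqrt{\eta(R-R_0)}$ on the range of $R$, and $\gamma$ satisfies (\ref{QE}) with $\eta\neq0$ and $\eta\psi$ of the same sign as $F$.}
\medskip

None of the models of Ref.~\cite{HEM} is a pure square root. For them the tuning to a double zero is therefore necessary as well as sufficient, whatever the horizon.

\section{Black holes with non-Einstein horizons}

It remains to solve (\ref{QE}) with non-constant $\psi>0$. By (\ref{eta}), such a horizon has non-constant scalar curvature
\begin{equation}
\hat R=n(n-1)k+\eta/\psi^2 .
\label{Rhat}
\end{equation}
Equation (\ref{QE}) is the case $m=1$ of the quasi-Einstein equation $\hat R_{ij}-m\hat\nabla_i\hat\nabla_j\psi/\psi\propto\gamma_{ij}$ \cite{KK,CSW}. For $m=1$ one often imposes $\eta=0$, which gives static vacuum metrics \cite{MR}, whereas we need $\eta\neq0$. The closed examples of Refs.~\cite{Bohm,LPP,Hall} have $m>1$, so we give complete constructions.

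\medskip\noindent\textbf{Theorem 3.} \emph{Non-degenerate solutions (\ref{static}) with a closed non-Einstein horizon exist if and only if $d\ge5$. They have $k>0$ and $\eta>0$, and the horizon has finite fundamental group. Every model $F=2\sqrt{\eta(R-R_0)}$ with $\eta>0$ admits them. It admits infinitely many non-homothetic horizons for $d=5$ and $d\geq7$, and one given by elementary functions for $d=6$ and $d\ge8$.}
\medskip

We begin with the restrictions. Evaluating the second equation of (\ref{QE}) at the extrema of $\psi$ gives
\begin{equation}
nk\,\psi_{\min}^2\le\eta\le nk\,\psi_{\max}^2 .
\label{max}
\end{equation}
Since $\psi$ is not constant and $\eta\ne0$, we get $k>0$ and $\eta>0$. A complete manifold with $\hat R_{ij}-\hat\nabla_i\hat\nabla_j\psi/\psi\geq nk\gamma_{ij}$ and $k>0$ is compact \cite{Qian}. Applied to the universal cover, this shows that the fundamental group is finite.

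Constant rescalings of $\gamma$ and $\psi$ give $k$ and $\eta$ any positive values, so we may normalize them freely below. Once a horizon is found, take $k=1$ and $q<0$ in (\ref{gsqrt}). For $\lambda\le0$ the function $g$ has a single simple zero, which is an event horizon. For small $\lambda>0$ there is also a cosmological horizon.

\subsubsection{Case (A): $d=4$}

For $n=2$, (\ref{QE}) makes $X=\hat\nabla\psi$ a conformal Killing vector. On a closed surface every such vector obeys $\int X\cdot\hat\nabla\hat R=0$ \cite{BE}. By (\ref{Rhat}) the integrand is $-2\eta\psi^{-3}|\hat\nabla\psi|^2$, so $\psi$ is constant (compare Ref.~\cite{CSW}). Closed non-Einstein horizons are thus excluded.

Complete non-compact ones do exist. Take $k=-1$, $\psi=u\geq u_0>0$ with $2u_0^2+\eta>0$, and
\begin{equation}
\gamma=\frac{du^2}{G}+G\,d\varphi^2,\qquad G=u^2-u_0^2+\eta\ln\frac u{u_0}.
\end{equation}
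Equations (\ref{QE}) reduce to $(uG')'=4u$ and $uG'-2u^2=\eta$, and both hold. We have $G'>0$ for $u\ge u_0$. If $\varphi$ has period $4\pi/G'(u_0)$, the metric is smooth and complete on $\mathbb R^2$, with $\hat R=-2+\eta/u^2$.

Choose $\eta<0$ and $g=-1+r^2/\ell^2+Q^2/r^2$ with $0<Q^2<\ell^2/4$. The result is a black hole with real charge, inner and outer horizons, and non-constant Ricci scalar. By (\ref{FRR}) it has $F_R>0$ and $F_{RR}>0$ everywhere.

\subsubsection{Case (B): $d=5$}

We use B\"ohm's shooting method \cite{Bohm} on $S^3$. Put $\gamma=ds^2+f(s)^2d\Omega^2$ with $d\Omega^2$ the unit two-sphere, and let $\psi=\psi(s)$. Normalize $\eta=1$ and $\psi=1$ at the pole $f=0$, and regard $k\in[0,1/3]$ as the shooting parameter. Equations (\ref{QE}) become
\begin{align}
-2\frac{f''}f-\frac{\psi''}\psi&=3k,\label{Ba}\\
-\frac{f''}f+\frac{1-f'^2}{f^2}-\frac{f'\psi'}{f\psi}&=3k,\label{Bb}\\
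-\frac{\psi''}\psi-2\frac{f'\psi'}{f\psi}+\frac1{\psi^2}&=3k.\label{Bc}
\end{align}

\emph{Solution near the pole.} The system implies
\begin{equation}
-4\frac{f''}{f}+2\frac{1-f'^2}{f^2}=6k+\frac1{\psi^2},\qquad
2\frac{1-f'^2}{f^2}-4\frac{f'\psi'}{f\psi}=6k-\frac1{\psi^2}.
\label{SC}
\end{equation}
Where $f'\ne0$ the converse also holds. The sum of these two equations is (\ref{Bb}), the derivative of the second then gives (\ref{Bc}), and (\ref{Ba}) follows algebraically. With $\xi=f^2$ and $f'^2=1-\xi W(\xi)$, Eqs.~(\ref{SC}) are solved by
\[
W(\xi)=k+\frac14\int_0^1\frac{\sqrt t\,dt}{\psi(t\xi)^2},\qquad
\psi(\xi)=1+\int_0^\xi\frac{\psi\,(2W+\psi^{-2}-6k)}{8(1-\xi' W)}\,d\xi' .
\]
On a small disc $|\xi|<\delta$ this defines a contraction on holomorphic functions with $|\psi-1|\le1/2$, uniformly in $k$. The fixed point is smooth at the pole and depends continuously on $k$.

\emph{Continuation.} Set $f=\rho e^w$, $\psi=\rho e^{-2w}$, $p=\rho'$ and $z=\rho w'$, and let a dot denote $\rho\,d/ds$. With $V(w)=(2e^{-2w}+e^{4w})/6\geq1/2$, the system is equivalent to
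\begin{gather}
\dot w=z,\qquad \dot z=-2pz-\tfrac12V'(w),\qquad \dot\rho=\rho p,\qquad \dot p=-k\rho^2-2z^2,\label{dyn}\\
E:=z^2+V(w)=p^2+k\rho^2 .
\end{gather}
The constraint is preserved, and $\dot E=-4pz^2$. We start at a fixed small value of $f$, where $w<0$, $z>0$ and $p>0$ for all $k$.

The set $w=z=0$ is invariant, so our solution never meets it. We may therefore write $(w,z)=N(-\cos\theta,\sin\theta)$ with $N>0$ and $\theta$ continuous, initially in $(0,\pi/2)$. Then
\begin{equation}
N^2\dot\theta=z^2+2pwz+\tfrac12wV'(w).
\label{theta}
\end{equation}
Since $wV'(w)>0$ for $w\neq0$, the angle crosses multiples of $\pi$ only upwards.

Let $k>0$. While $p>0$, the energy $E$ does not increase and $\rho$ increases. All variables therefore stay bounded, and $\dot p$ stays below a negative constant. So $p$ reaches a first zero, and does so transversally. The value $\Theta(k)$ of $\theta$ at that zero is continuous on $(0,1/3]$.

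Let $k=0$. Now $p=\sqrt E\geq1/\sqrt2$, so the solution exists for all later times and $(w,z)$ stays bounded. By LaSalle's invariance principle, $(w,z)\to(0,0)$ and $p\to1/\sqrt2$. Since $V''(0)=4$, the right side of (\ref{theta}) is
\[
z^2+\sqrt2\,wz+2w^2+o(N^2).
\]
This quadratic form is positive definite, so $\theta\to\infty$.

Fix an integer $j$. By continuous dependence, for all small $k>0$ the angle exceeds $j\pi$ while $p$ is still positive. It cannot cross back, so $\Theta(k)>j\pi$. Thus $\Theta(k)\to\infty$ as $k\to0$, and there is a sequence $k_j\to0$ with $\Theta(k_j)=j\pi$ for all large $j$.

\emph{Closing the sphere.} For $k=k_j$ we reach a point with $p=z=0$, that is, $f'=\psi'=0$. Equations (\ref{Ba})--(\ref{Bc}) are invariant under reflection of $s$ about this point. The solution therefore extends smoothly to a second pole, giving a metric on $S^3$ with $\psi>0$.

By (\ref{Rhat}) and (\ref{max}), $\max\hat R\geq1$ and $0<\min\hat R\le9k_j$. The scale-invariant ratio $\max\hat R/\min\hat R$ tends to infinity. Hence there are infinitely many non-homothetic, non-Einstein horizons.

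\subsubsection{Case (C): $d=6$}

We use the ansatz of Refs.~\cite{LPP,Hall}, which at $m=1$ produces a logarithm. Put $\psi=u$, $B=(1-u^2)/2$ and
\begin{equation}
\gamma=\frac{du^2}{A(u)}+A(u)(d\tau+\cos\vartheta\,d\varphi)^2+B\,(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),
\end{equation}
where $\tau$ has period $4\pi$. Since $2BB''-B'^2=-1$, the components of (\ref{QE}) along $u$ and along the circle coincide. The two independent equations are
\begin{align}
-\frac{A''}2-\frac{A'B'}{2B}+\frac{A}{2B^2}-\frac{A'}{2u}&=4k,\\
1-\frac{A}{2B}-\frac{(AB')'}2-\frac{AB'}{2u}&=4kB .
\end{align}
The second is equivalent to
\begin{equation}
\left[(1-u^2)A\right]'=\frac{1-u^2}{u}\left[4k(1-u^2)-2\right],
\label{Aeq}
\end{equation}
and the first follows from it by differentiation.

For $0<u_1<1$, define
\[
u_2=\frac{1+2u_1}{2+u_1}\in(u_1,1),\qquad 4k=\frac1{u_2-u_1}.
\]
Then $4k(1-u^2)-2=4k(u_1u_2-u^2)$, and the solution vanishing at $u_1$ is
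\begin{equation}
A=\frac{4k\,J(u)}{1-u^2},\qquad
J(u)=u_1u_2\ln\frac u{u_1}-\frac{1+u_1u_2}2(u^2-u_1^2)+\frac{u^4-u_1^4}4 .
\end{equation}
As $u_1\to0$ we have $J(u_2)\to-7/64$. At $u_1=1/2$ we have $u_2=4/5$ and $J(u_2)=\frac25\ln\frac85-0.186225>0$. So $J(u_2)=0$ for some $u_1\in(0,1/2)$.

For this value, $A>0$ on $(u_1,u_2)$, because $J'$ changes sign exactly once there, from positive to negative. Equation (\ref{Aeq}) gives $A'(u_1)=1$ and $A'(u_2)=-1$. These are the conditions for the Hopf circles to close smoothly at both ends. We obtain a solution on $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ with $\eta=4ku_1u_2>0$.

\subsubsection{Case (D): $d\geq7$}

Suppose that $(\gamma,\psi)$ solves (\ref{QE}) in dimension $n_0$ with constant $k_0$. Take its product with a round sphere of dimension at least two and Einstein constant $n_0k_0$. The product solves (\ref{QE}) with the same $\psi$ and $\eta$, and with $nk=n_0k_0$.

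Case (B) thus gives horizons on $S^3\times S^{d-5}$ for every $d\ge7$. For these $\max\hat R\geq1$ and $0<\min\hat R\le3nk_j$, so infinitely many are non-homothetic. Case (C) gives an elementary horizon for every $d\ge8$. This completes the proof of Theorem 3. $\square$

\section{Correspondence with Einstein gravity in $d+1$ dimensions}

In Ref.~\cite{HEM} the degenerate solutions were matched with Einstein gravity coupled to a conformally invariant Maxwell field. Case (III) has a different counterpart. Add a coordinate $\zeta$ and put
\begin{equation}
d\tilde s^2=ds^2+\phi^2d\zeta^2=-g\,dt^2+\frac{dr^2}g+r^2\left(\gamma+\psi^2d\zeta^2\right).
\end{equation}
Unscaled circle reductions of this type were used to generate $F(R)$ theories in Ref.~\cite{LLW}. We have $\tilde R_{\mu\nu}=R_{\mu\nu}-\nabla_\mu\nabla_\nu\phi/\phi$ and $\tilde R_{\zeta\zeta}=-\phi\Box\phi$. The identities in the proof of Theorem 1 then give
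\begin{equation}
\tilde R_{AB}=d\lambda\,\tilde g_{AB}-\eta\,\partial_A\zeta\,\partial_B\zeta .
\end{equation}
This is Einstein--$\Lambda$ gravity with a massless scalar linear in $\zeta$, like the scalars of Ref.~\cite{AW}. The scalar is ordinary for $\eta<0$ and phantom for $\eta>0$. The term $q/r^{d-2}$ is the Schwarzschild mass term of the higher dimension.

The thermodynamics agrees with this reading. For a closed horizon at $r=r_+$, let $\mathcal V=\int_\Sigma\psi\sqrt\gamma\,d^ny$. The temperature and the Wald entropy \cite{Wald} are
\begin{equation}
T=\frac{g'(r_+)}{4\pi},\qquad S=\frac14\oint F_R=\frac{\mathcal V}4\,r_+^{d-1}>0 .
\end{equation}
The condition $g(r_+)=0$ gives $dq=-r_+^ng'(r_+)\,dr_+$. Hence $T\,dS=d\mathcal E$ with $\mathcal E=-(d-1)\mathcal Vq/16\pi$. In the non-degenerate branch, $-q$ plays the role of the energy.

\section{Conclusions}

We have classified the solutions of pure $F(R)$ gravity with one metric function, with no assumption on the form of $F$, the Ricci scalar or the horizon. The charge term of Ref.~\cite{HEM} requires either a degenerate solution or the square-root Lagrangian. Among non-degenerate warped solutions with non-constant $r$, that Lagrangian is also the only one that permits a non-Einstein horizon, and it then forces the charged metric function. Closed horizons of this kind exist exactly in five or more dimensions. They give black holes with non-constant Ricci scalar and positive entropy, which is the extension left open in Ref.~\cite{HEM}.

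The same classification limits their physical use. The square-root model has no Einstein limit. With $F_R>0$, a closed non-Einstein black hole horizon requires $q<0$ and $F_{RR}<0$. Real charge together with $F_{RR}>0$ occurs in the non-compact examples of Case (A).

We have not studied dynamical stability. Einstein horizons with two independent metric functions, and spacetimes that are not warped products, also lie outside our classification.

\end{document}
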